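\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Edepth}{\operatorname{E-depth}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sat}{\mathrm{sat}}
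\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Local cohomology tables, E-depth, and hyperplane sections]{Local cohomology tables, E-depth, and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D45, Secondary: 13P10, 13D07}
\keywords{Local cohomology tables, E-depth, hyperplane sections, general initial modules}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Caviglia and De Stefani on the E-depth of graded modules over a polynomial ring. Both come from one formula, which expresses the local cohomology table of a module through that of a hyperplane section and a non-negative error term. First, we prove by a single induction that E-depth is detected by the local cohomology of partial general initial modules. Second, we decompose the tables of modules with large E-depth into extremal ones, without using initial modules.
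\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated $\ZZ$-graded module over $S=\kk[x_1,\ldots,x_n]$, where $\kk$ is an infinite field and the variables have degree one, and let $\m=(x_1,\ldots,x_n)$. The local cohomology table $[H^\bullet_\m(M)]$ lists the Hilbert functions $\HF(H^i_\m(M))$. To study it, Caviglia and De Stefani \cite{CD} introduced $\Edepth(M)$, the largest $t\leq n$ such that $\depth\Ext^i_S(M,S)\geq\min\{t,n-i\}$ for all $i$. The value $n$ corresponds to sequentially Cohen-Macaulay modules. In this note we give simpler proofs of the two principal theorems of \cite{CD}, in their full generality.

Our only tool is set up in Section \ref{sec:hyperplane}. It is a formula comparing the table of $M$ with that of a hyperplane section of $M/H^0_\m(M)$ (see Lemma \ref{lem:section}). The formula has a non-negative error term, which for a general hyperplane vanishes exactly when $\Edepth(M)>0$.

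Section \ref{sec:gin} concerns the general initial module $\gin_{\rev_t}(U)$ for the reverse lexicographic order on the last $t$ variables. The following result extends a theorem of Herzog and Sbarra \cite{HS} on sequentially Cohen-Macaulay modules.

\begin{theoremx}[{\cite[Theorem 3.6]{CD}}; see Theorem \ref{thm:gin}]\label{thmA}
Let $U$ be a graded submodule of a finitely generated graded free $S$-module $F$, and let $0\leq t\leq n$. Then $\Edepth(F/U)\geq t$ if and only if
\[
\HF(H^i_\m(F/U))=\HF(H^i_\m(F/\gin_{\rev_t}(U)))\quad\text{for all } i.
\]
\end{theoremx}

The proof in \cite{CD} has one induction for each implication. It first bounds the E-depth of the initial module by means of a $\ZZ\times\ZZ^t$-grading. It then uses upper semicontinuity of local cohomology, and an extension of a result of Green which shows that genericity survives the inductive step. The theorem is treated again in the survey \cite[Section 4]{CDSS}. We need none of those three ingredients. The initial module satisfies the formula of Lemma \ref{lem:section} with no error term, and subtracting the two formulas gives both implications at once. The induction takes place in fixed coordinates, and genericity is used only after it is over.

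In Section \ref{sec:decomposition} we prove the decomposition theorem, which answers a question of Erman for modules with large E-depth. Put $S_i=S/(x_{i+1},\ldots,x_n)=\kk[x_1,\ldots,x_i]$ and $J=(x_1,x_2)S$. Terms involving $J$ are omitted when $n<2$.

\begin{theoremx}[{\cite[Theorem 4.7]{CD}}; see Theorem \ref{thm:decomposition}]\label{thmB}
If $\Edepth(M)\geq n-2$, then there is a finite decomposition
\[
[H^\bullet_\m(M)]=\sum_{i=0}^n\sum_{j\in\ZZ}r_{i,j}[H^\bullet_\m(S_i(-j))]+\sum_{m>0}\sum_{j\in\ZZ}r'_{m,j}[H^\bullet_\m(J^m(-j))]
\]
with $r_{i,j}\in\ZZ_{\geq0}$ and $r'_{m,j}\in\QQ_{\geq0}$. No member of the set $\Lambda$ of tables of the modules $S_i(-j)$ and $J^m(-j)$ is a non-negative combination of the others. The rays spanned by $\Lambda$ are the extremal rays of the cone generated by the tables of modules of E-depth at least $n-2$.
\end{theoremx}

In \cite{CD} this is deduced from Theorem \ref{thmA}, an analysis of multigraded modules, and the case $n=2$, which is due to De Stefani and Smirnov \cite[Theorem 4.6]{DS}. Related decompositions were later obtained by Meng \cite{Meng} from Boij-S\"oderberg theory. We show that the degeneration can be left out altogether: Lemma \ref{lem:section} reduces the problem to two variables in a few lines. In two variables we follow the argument of \cite{DS}, which we include in full.

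Induction by saturating and cutting with a hyperplane comes from \cite{HS} and \cite{CD}, and the last assertion of Lemma \ref{lem:section} is essentially \cite[Lemma 2.9]{CD}. A recursion like \eqref{eq:initial}, for ideals stable with respect to the last variable, is used by Caviglia and Sbarra \cite{CS}. Our contribution is the shorter route through the explicit error term. The proofs assume only textbook facts on depth, local duality, initial forms and generic freeness \cite{BH,Eis}.

\section{E-depth and hyperplane sections}\label{sec:hyperplane}

Apart from local cohomology modules, all modules are finitely generated and $\ZZ$-graded. The zero module has infinite depth, and every sequence is regarded as regular on it. Let $K^i(M)$ be the graded $\kk$-dual of $H^i_\m(M)$. Graded local duality \cite[Theorem 3.6.19]{BH} states that $K^i(M)\cong\Ext^{n-i}_S(M,S(-n))$.

\begin{definition}[{\cite[Definition 2.3]{CD}}]
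The module $M$ satisfies $(E_t)$ if $\depth K^i(M)\geq\min\{t,i\}$ for all $i$. Thus, for $0\leq t\leq n$, condition $(E_t)$ means that $\Edepth(M)\geq t$.
\end{definition}

For a module over $S_{n-1}$, local cohomology and condition $(E_t)$ are the same over $S_{n-1}$ and over $S$. We write $\HS$ for the Hilbert series in the variable $z$, and we encode the table of $M$ as
\[
h(M)=\sum_{i\geq0}u^i\,\HS(H^i_\m(M))\ \in\ \QQ((z^{-1}))[u].
\]
For an element $P$ of this domain, $P\geq0$ means that all its coefficients are non-negative. Note that $1/(z-1)=z^{-1}+z^{-2}+\cdots\geq0$. We set
\[
w=\frac{u}{z-1}.
\]

Clearly $h(M(-j))=z^jh(M)$, and the long exact sequence of local cohomology gives
\begin{equation}\label{eq:finite}
h(M)=\HS(L)+h(M/L)\quad\text{if $L\subseteq M$ has finite length.}
\end{equation}
For an $S_{n-1}$-module $Q$, let $Q[x_n]=Q\otimes_\kk\kk[x_n]$. Flat base change for $\Ext$ gives $K^i(Q[x_n])\cong K^{i-1}(Q)[x_n](-1)$. Hence $Q[x_n]$ satisfies $(E_{t+1})$ if $Q$ satisfies $(E_t)$, and
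\begin{equation}\label{eq:variable}
h(Q[x_n])=w\,h(Q).
\end{equation}

A linear form $x$ is \emph{filter regular} on $M$ if $0:_Mx$ has finite length. Equivalently, $x$ lies in no associated prime of $M$ other than $\m$, or again, $x$ is regular on $M/H^0_\m(M)$. In particular, such a form is regular on $M$ if $\depth M>0$. A sequence $\ell_1,\ldots,\ell_t$ is filter regular on $M$ if each $\ell_s$ is filter regular on $M/(\ell_1,\ldots,\ell_{s-1})M$. This depends only on the components of $M$ of large degree.

\begin{remark}\label{rem:general}
We recall why all $t$-tuples of linear forms in some non-empty Zariski open set are filter regular on a given module $M$. By generic freeness \cite[Theorem 14.4]{Eis}, applied to forms with indeterminate coefficients, the Hilbert series of $M/(\ell_1,\ldots,\ell_s)M$, for $0\leq s\leq t$, are constant on a non-empty open set. These series decide whether the sequence is filter regular, because $z\HS(0:_Nx)=\HS(N/xN)-(1-z)\HS(N)$ for any module $N$ and linear form $x$. Finally, the open set contains at least one filter regular sequence: as $\kk$ is infinite, we can choose the forms one at a time, each outside finitely many proper subspaces.
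\end{remark}

\begin{lemma}\label{lem:section}
Let $x_n$ be filter regular on $M$, and consider the $S_{n-1}$-module $M'=M/(H^0_\m(M)+x_nM)$. Then
\begin{equation}\label{eq:section}
h(M)=\HS(H^0_\m(M))+w\,h(M')-\varepsilon(M),
\end{equation}
where
\[
\varepsilon(M)=\frac{1+u}{z-1}\sum_{i>0}u^i\,\HS\big(H^i_\m(M)/x_nH^i_\m(M)\big)\geq0.
\]
Moreover, $\varepsilon(M)=0$ if and only if $x_n$ is regular on $K^i(M)$ for all $i>0$. In this case $K^{i-1}(M')\cong\big(K^i(M)/x_nK^i(M)\big)(1)$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $N=M/H^0_\m(M)$ and $C^i=H^i_\m(N)/x_nH^i_\m(N)$. Then $C^0=0$, and $H^i_\m(N)\cong H^i_\m(M)$ for $i>0$. From $0\to N(-1)\xrightarrow{x_n}N\to M'\to0$ we get, for each $i>0$, an exact sequence
\[
0\to C^{i-1}\to H^{i-1}_\m(M')\to H^i_\m(M)(-1)\xrightarrow{x_n}H^i_\m(M)\to C^i\to0.
\]
Therefore
\[
(z-1)\HS(H^i_\m(M))=\HS(H^{i-1}_\m(M'))-\HS(C^{i-1})-\HS(C^i).
\]
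Multiplying by $u^i/(z-1)$ and summing over $i>0$ gives \eqref{eq:section}. We have $\varepsilon(M)=0$ exactly when $x_n$ acts surjectively on $H^i_\m(M)$, that is, injectively on $K^i(M)$, for all $i>0$. In that case every $C^i$ vanishes, and the dual of the sequence above gives the isomorphism.
\end{proof}

\section{Partial general initial modules}\label{sec:gin}

Let $F$ be a graded free $S$-module with a fixed homogeneous basis, and let $0\leq t\leq n$. For $0\neq f\in F$, the initial form $\In_t(f)$ for the order $\rev_t$ is obtained by keeping the terms with the least exponent of $x_n$, then among these the terms with the least exponent of $x_{n-1}$, and so on down to $x_{n-t+1}$. In particular, $\In_0(f)=f$. For a graded submodule $U\subseteq F$, the $\kk$-span $\In_t(U)$ of the initial forms of its elements is a graded submodule. As for any weight order, it has the same Hilbert function as $U$.

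For $t>0$, write $F=F'[x_n]$, where $F'$ is the free $S_{n-1}$-module on the same basis, and let a bar denote the reduction $F\to F'$ modulo $x_n$. If $f=x_n^dg$ with $\overline g\neq0$, then $\In_t(f)=x_n^d\In_{t-1}(\overline g)$. If $x_n$ is regular on $F/W$, then $x_n^dg\in W$ is equivalent to $g\in W$. Consequently,
\begin{equation}\label{eq:saturated}
\In_t(W)=\In_{t-1}(\overline W)[x_n]\quad\text{whenever $x_n$ is regular on $F/W$.}
\end{equation}

We first compare the two tables in fixed coordinates.

\begin{proposition}\label{prop:fixed}
Suppose that $x_n,\ldots,x_{n-t+1}$ is filter regular on $M=F/U$. Then $h(F/\In_t(U))-h(M)\geq0$. Equality holds if and only if, for every $i>0$, the first $\min\{t,i\}$ terms of this sequence form a regular sequence on $K^i(M)$.
\end{proposition}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t>0$. Define $U^{\sat}\subseteq F$ by $U^{\sat}/U=H^0_\m(M)$, and let $U'$ be its image in $F'$. Then $F'/U'$ is the module $M'$ of Lemma \ref{lem:section}. Put $V=\In_t(U)$ and $V'=\In_{t-1}(U')$.

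By \eqref{eq:saturated} we have $V\subseteq\In_t(U^{\sat})=V'[x_n]$. The quotient $V'[x_n]/V$ has the Hilbert function of $U^{\sat}/U$, so it has finite length. Thus \eqref{eq:finite} and \eqref{eq:variable} give
\begin{equation}\label{eq:initial}
h(F/V)=\HS(H^0_\m(M))+w\,h(F'/V').
\end{equation}
Subtracting \eqref{eq:section}, we obtain
\[
h(F/V)-h(M)=w\,\big(h(F'/V')-h(M')\big)+\varepsilon(M).
\]
The sequence $x_{n-1},\ldots,x_{n-t+1}$ is filter regular on $M'$, since $M'$ agrees with $M/x_nM$ in large degrees. By induction, both summands on the right are non-negative. Hence so is the left side, and it vanishes if and only if $\varepsilon(M)=0$ and $h(F'/V')=h(M')$.

By Lemma \ref{lem:section} and induction, these two equalities say that, for every $i>0$, the form $x_n$ is regular on $K^i(M)$ and the next $\min\{t-1,i-1\}$ terms form a regular sequence on $K^{i-1}(M')\cong(K^i(M)/x_nK^i(M))(1)$. This is the stated condition.
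\end{proof}

The inequality just obtained is a case of the upper semicontinuity of local cohomology (see \cite{Sb}). In the local setting, the condition for equality characterizes sequential sequences (see \cite[Section 2]{CNL}).

Let $\ell=(\ell_n,\ldots,\ell_{n-t+1})$ be linear forms which, together with $x_1,\ldots,x_{n-t}$, are linearly independent. Let $g_\ell$ be the change of coordinates that sends $\ell_i$ to $x_i$ and fixes $x_1,\ldots,x_{n-t}$. Following \cite[Definition 3.2]{CD}, a statement about $\gin_{\rev_t}(U)$ means that statement about $\In_t(g_\ell(U))$, for all $\ell$ in some non-empty Zariski open set. So Theorem \ref{thmA} is the following result.

\begin{theorem}\label{thm:gin}
Let $M=F/U$ and $0\leq t\leq n$. For every $\ell$ in a suitable non-empty Zariski open set, $\Edepth(M)\geq t$ holds if and only if $h(M)=h(F/\In_t(g_\ell(U)))$.
\end{theorem}

\begin{proof}
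By Remark \ref{rem:general}, applied to $M\oplus\bigoplus_iK^i(M)$, there is a non-empty open set on which $g_\ell$ is defined and $\ell$ is filter regular on $M$ and on every $K^i(M)$. Replacing $U$ by $g_\ell(U)$ changes neither the table nor the E-depth of $M$, so we may assume that $\ell=(x_n,\ldots,x_{n-t+1})$. A filter regular sequence of length $s$ on a module is regular if and only if the module has depth at least $s$. Hence the condition for equality in Proposition \ref{prop:fixed} is $(E_t)$.
\end{proof}

\section{Decomposition of tables}\label{sec:decomposition}

This section does not use Section \ref{sec:gin}. We begin by computing the tables in $\Lambda$. For $m\geq0$, let
\[
p_m=\HS\big(S_2/(x_1,x_2)^m\big)=\sum_{0\leq d<m}(d+1)z^d.
\]
Over $S_2$, the ideal $(x_1,x_2)^m$ has $H^0=0$ and $H^1\cong S_2/(x_1,x_2)^m$, and it has the same $H^2$ as $S_2$. Since $u=(z-1)w$, formula \eqref{eq:variable} gives
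\[
h(S_i)=w^i,\qquad h(J^m)=w^{n-2}(w^2+u\,p_m)=w^n+(z-1)p_mw^{n-1}.
\]
Let $\Gamma_n$ be the set of finite sums
\begin{equation}\label{eq:sum}
\sum_{i=0}^nf_iw^i+\sum_{m>0}g_m\big(w^n+(z-1)p_mw^{n-1}\big)
\end{equation}
with $f_i\in\ZZ_{\geq0}[z^{\pm1}]$ and $g_m\in\QQ_{\geq0}[z^{\pm1}]$, where the second sum is omitted if $n<2$. The decomposition in Theorem \ref{thmB} says precisely that $h(M)\in\Gamma_n$. The set $\Gamma_n$ is closed under sums and under multiplication by $z^{\pm1}$, and $w\,\Gamma_{n-1}\subseteq\Gamma_n$.

The next lemma and its proof are those of De Stefani and Smirnov \cite[Lemma 4.3 and Theorem 4.6]{DS}. We keep track of the integrality of the $f_i$, and we verify directly the monotonicity that they quote from Boij and Smith \cite{BS}.

\begin{lemma}\label{lem:two}
If $n\leq2$, then $h(M)\in\Gamma_n$ for every $M$.
\end{lemma}

\begin{proof}
If $\dim M\leq1$, then $M/H^0_\m(M)$ is zero or Cohen-Macaulay of dimension one. In the latter case it is finite and free over $\kk[x]$ for a suitable linear form $x$. Thus $h(M)=f_0+f_1w\in\Gamma_n$.

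Now let $n=2$, let $T$ be the torsion submodule of $M$, and put $N=M/T$. Since $H^0_\m(N)=0=H^2_\m(T)$, all connecting maps vanish and $h(M)=h(T)+h(N)$. As $\dim T\leq1$, it remains to treat $N$.

The double dual $F=N^{**}$ is free, because $S$ has global dimension two. It contains $N$, and $F/N$ has finite length, because $N$ is free at all primes of height at most one. So $H^1_\m(N)\cong F/N$ and $H^2_\m(N)\cong H^2_\m(F)$. Take a homogeneous basis of $F$, of degrees $a_1,\ldots,a_r$. Adding the basis elements one at a time filters $F/N$ with cyclic quotients $(S/\mathfrak a_s)(-a_s)$ of finite length, and therefore
\[
h(N)=\sum_{s=1}^rz^{a_s}\big(w^2+u\HS(S/\mathfrak a_s)\big).
\]
If $\mathfrak a_s=S$, the summand is $z^{a_s}w^2\in\Gamma_2$.

Otherwise put $I=\mathfrak a_s$ and $\rho_d=\dim_\kk(I_d)/(d+1)$. Then $\rho_0=0$, and $\rho_d=1$ for $d\gg0$. If $I_d\neq0$, choose $0\neq f\in I_d$ of largest degree in $x_2$. Then $x_2f\notin x_1I_d$, so $\dim_\kk I_{d+1}\geq\dim_\kk I_d+1\geq\rho_d(d+2)$. Hence the sequence $(\rho_d)$ is non-decreasing, and the numbers $c_m=\rho_m-\rho_{m-1}$, for $m>0$, are non-negative with sum $1$. Since $\dim_\kk(S/I)_d=(d+1)\sum_{m>d}c_m$, we have $\HS(S/I)=\sum_mc_mp_m$. It follows that
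\[
w^2+u\HS(S/I)=\sum_{m>0}c_m(w^2+u\,p_m)\in\Gamma_2.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thmB}.

\begin{theorem}\label{thm:decomposition}
If $\Edepth(M)\geq n-2$, then $h(M)\in\Gamma_n$. The only expression of a member of $\Lambda$ as a non-negative rational combination of members of $\Lambda$ is the trivial one. The rays spanned by $\Lambda$ are the extremal rays of the cone generated by the tables of modules of E-depth at least $n-2$.
\end{theorem}

\begin{proof}
We prove the first assertion by induction on $n$. By Lemma \ref{lem:two} we may take $n\geq3$. After a change of coordinates, $x_n$ is filter regular on $M$ and on every $K^i(M)$. For $i>0$ the module $K^i(M)$ has positive depth, so $x_n$ is regular on it. By Lemma \ref{lem:section},
\[
h(M)=\HS(H^0_\m(M))+w\,h(M'),
\]
and $\depth K^{i-1}(M')=\depth K^i(M)-1\geq\min\{n-3,i-1\}$ for all $i>0$. Thus the $S_{n-1}$-module $M'$ satisfies $(E_{n-3})$. By induction $h(M')\in\Gamma_{n-1}$, and so $h(M)\in\Gamma_n$.

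For the second assertion, suppose that $\lambda\in\Lambda$ equals \eqref{eq:sum}, now with all $f_i,g_m\in\QQ_{\geq0}[z^{\pm1}]$. After multiplying by a power of $z$, we may assume that $\lambda$ has no shift. The powers of $w$ are linearly independent over $\QQ((z^{-1}))$, so we can compare their coefficients. This settles the case $n<2$.

For $n\geq2$, set $g_0=f_n$, so that $S=J^0$ joins the second sum, with $p_0=0$. If $\lambda=w^i$ with $i<n$, the coefficient of $w^n$ gives $\sum_{m\geq0}g_m=0$. Then every $g_m$ vanishes, $f_i=1$, and the other $f_k$ are zero. If $\lambda=h(J^l)$ with $l\geq0$, then $f_0=\cdots=f_{n-2}=0$ and
\[
\sum_{m\geq0}g_m=1,\qquad f_{n-1}+(z-1)\sum_{m>0}g_mp_m=(z-1)p_l.
\]
The first equation forces the $g_m$ to be constants. Setting $z=1$ in the second gives $f_{n-1}=0$, and hence $\sum_{m>0}g_mp_m=p_l$. The polynomials $p_1,p_2,\ldots$ have distinct degrees, so $g_m=\delta_{m,l}$ for $m>0$. The first equation then gives the same for $m=0$.

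Finally, $S_i$ and $J^m$ arise from $\kk$ and from an ideal of $S_2$, respectively, by adjoining variables. By the observation preceding \eqref{eq:variable}, they have E-depth at least $n-2$. So $\Lambda$ lies in the cone, and it generates the cone by the first assertion. Every extremal ray therefore meets $\Lambda$, and every member of $\Lambda$ spans an extremal ray by the second assertion.
\end{proof}

\begin{remark}
Theorem \ref{thmB} also holds over a finite field, since extending the field preserves tables and E-depth.
\end{remark}

\end{document}
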